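\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Bounds for Errors-in-Variables Regressions\\ under Mean Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regressors are often measured with error, and instruments or repeated measurements are often unavailable. If the errors are only assumed to be uncorrelated, the slope is bounded by the direct and reverse regressions (Gini, 1921; Frisch, 1934). If they are independent, it is typically point identified (Reiers{\o}l, 1950). We solve the intermediate case, in which errors have conditional mean zero and may be arbitrarily heteroskedastic. For every affiliated distribution of the data, the sharp identified set is an interval defined by explicit linear moment inequalities. It is strictly smaller than the Gini--Frisch interval unless both regressions are linear. For data with log-concave additive errors, or with common multiplicative or Poisson errors, its endpoints are the extreme values of Wald's grouping slopes. For data with normal errors we obtain a necessary and sufficient condition for point identification, which holds whenever the latent regressor is not sub-Gaussian. With several regressors, mean independence can identify coefficients that the Klepper--Leamer analysis leaves unbounded.
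\end{abstract}

\section{Introduction}

Income, schooling, capital and many other regressors in applied work are measured with error. Without side information, what can be learned about the slope depends on what is assumed about that error. Two answers are classical. When the errors are uncorrelated with each other and with the true regressor, the identified set is the interval between the direct and the reverse regression slopes (Gini, 1921; Frisch, 1934). When the three variables are independent, the slope is identified unless the true regressor is normal (Reiers{\o}l, 1950).

Neither assumption is the usual way of saying that a measurement is unbiased. Zero correlation says less. Independence says much more: it excludes multiplicative errors, counts, and reporting errors whose spread grows with the amount reported. Unbiasedness is the pair of conditional moment restrictions
\begin{equation}\label{eq:model}
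\E[X\mid X^*,Y]=X^*,\qquad \E[Y\mid X^*,X]=\alpha+\beta X^*,
\end{equation}
where $(X,Y)$ is observed and $X^*$ is latent. Which slopes are compatible with \eqref{eq:model} and the distribution of $(X,Y)$?

To our knowledge this question has been open. The restrictions condition on a variable that is never observed, so a slope can be accepted only by constructing a joint law of $(X^*,X,Y)$ that satisfies a continuum of equations. Covariance matrices do not capture those equations, and the characteristic functions used under independence no longer factor. The paper has three main results.

First, we find the sharp identified set whenever $X$ and $Y$ are affiliated. This is a positive-dependence condition on the observed law, and it places no restriction on the latent structures being compared. A positive slope $\beta$ is compatible with \eqref{eq:model} if and only if
\[
\Cov\bigl(Y-\beta X,\ \1\{(X,Y)\in U\}\bigr)\ge0
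\]
for every region $U$ above an increasing staircase. Necessity is elementary. Sufficiency rests on a new decomposition of affiliated laws into product laws, each of which satisfies a prescribed moment condition.

Second, for standard data generating processes only half-planes matter. Split the population at a threshold of $X$ and join the two group means by a line, as in Wald (1940). The largest such slope is the sharp lower bound. The smallest slope obtained by splitting on $Y$ is the sharp upper bound. This gives a counterpart of Reiers{\o}l's theorem. Suppose, for instance, that the errors are in fact normal and the latent regressor is log-concave. A researcher who assumes only \eqref{eq:model} then identifies the slope if and only if the latent regressor is not sub-Gaussian.

Third, we treat several mismeasured regressors. Klepper and Leamer (1984) show that uncorrelated errors leave the coefficients unbounded unless all direct and reverse regressions lie in one orthant. Under mean independence, a rank condition gives a bounded set, and a tail condition gives point identification for any covariance matrix. We do not obtain the sharp set for several regressors in general.

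The closest earlier results are the bounds just cited and their extensions, such as Erickson (1993), which use second moments. Neyman and Scott (1951) and Pakes (1982) study the inconsistency of grouping on the observed regressor under independent errors. Here the grouping slopes serve as bounds, and the point is that together they exhaust the model. General methods turn moment restrictions with latent variables into optimization problems (Schennach, 2014; Botosaru, Loh and Muris, 2026). Fankhauser and Peled (2026) do so for restrictions that condition on a missing covariate, and we use their way of passing such a restriction to a weak limit. These methods do not describe the identified set of \eqref{eq:model} explicitly.

Another line of work obtains point identification from stronger assumptions or more data. Erickson and Whited (2002), Schennach and Hu (2013) and Ben-Moshe (2021) use independence. Evdokimov and Zeleneev (2024) allow heteroskedastic unbiased errors, using an instrument and a small-error approximation. Wang and Miao (2024) use light-tailed errors to identify a different model with an endogenous regressor.

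Section~\ref{sec:id} characterizes the identified set and Section~\ref{sec:closed} computes it. Section~\ref{sec:ext} contains the extensions, and Section~\ref{sec:concl} lists open questions. Proofs are in the appendices.

\paragraph{Notation.}
$P$ is the law of $(X,Y)$, and $\1_U$ abbreviates $\1\{(X,Y)\in U\}$. For intervals, $I<I'$ means that $I$ lies strictly to the left of $I'$. We write $a_\pm=\max\{\pm a,0\}$. The space $\Delta(\R^d)$ of probability measures on $\R^d$ carries the weak topology. A variable $Z$ is sub-Gaussian if $\E e^{cZ^2}<\infty$ for some $c>0$.

\section{Identification}\label{sec:id}

\begin{assumption}\label{A1}
$X$ and $Y$ are real, have finite second moments, and $\Cov(X,Y)>0$.
\end{assumption}

A negative covariance is handled by changing the sign of $Y$. The sharp identified set is
\[
\Theta_I=\{\beta:\ \text{some law of }(X^*,X,Y)\text{ with marginal }P\text{ satisfies \eqref{eq:model} for some }\alpha\}.
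\]
The intercept is then $\alpha=\E Y-\beta\E X$. Our benchmark is the Gini--Frisch interval
\[
\Theta_F=\left[\frac{\Cov(X,Y)}{\Var X},\ \frac{\Var Y}{\Cov(X,Y)}\right].
\]

A \emph{staircase} is a subset of $\R^2$ of the form
\begin{equation}\label{eq:stair}
U=\bigcup_{k=1}^m(-\infty,x_k]\times(y_{k-1},y_k],
\end{equation}
where $-\infty=y_0<\dots<y_m=\infty$ and $-\infty\le x_1\le\dots\le x_m\le\infty$. Moving left or up never leaves a staircase. Let $\mathcal U$ be the class of staircases, and define
\[
\Theta_O=\{\beta>0:\ \Cov(Y-\beta X,\1_U)\ge0\ \text{ for all }U\in\mathcal U\}.
\]

\begin{lemma}\label{L:outer}
Under Assumption~\ref{A1}, $\Theta_I\subseteq\Theta_O\cap\Theta_F$. The lower endpoint of $\Theta_F$ belongs to $\Theta_I$ if and only if $\E[Y\mid X]$ is affine. The upper endpoint belongs to $\Theta_I$ if and only if $\E[X\mid Y]$ is affine.
\end{lemma}

The reason for the inequalities is simple. A positive error in $Y$ or a negative error in $X$ raises the residual $Y-\beta X$, and it can only move an observation into a staircase. For the converse we use the following condition, also known as total positivity of order two (Karlin, 1968; Milgrom and Weber, 1982).

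\begin{assumption}\label{A2}
$(X,Y)$ is affiliated: for all intervals $I<I'$ and $J<J'$,
\[
P(I\times J)\,P(I'\times J')\ \ge\ P(I\times J')\,P(I'\times J).
\]
\end{assumption}

The assumption holds if $P$ has a density, with respect to a product measure, that satisfies the same inequality pointwise. By the composition formula of Karlin (1968), it holds when $X$ and $Y$ are independent given a scalar variable and both have increasing likelihood ratios in it. This covers normal, Laplace, logistic and uniform additive errors, lognormal and gamma multiplicative errors, and Poisson or binomial counts, with any latent distribution.

\begin{theorem}\label{T:sharp}
Under Assumptions~\ref{A1} and~\ref{A2},
\[
\Theta_I=\Theta_O,
\]
and this set is a compact, possibly empty, interval. Every $\beta\in\Theta_I$ can be rationalized with $X^*=\E[X\mid S]$, where $S$ is a latent variable given which $X$ and $Y$ are independent.
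\end{theorem}

Thus nothing is gained by assuming that the two errors are independent given the individual's type. Since $\Theta_I$ is an interval, Lemma~\ref{L:outer} also determines when the classical bounds are sharp.

\begin{corollary}\label{C:frisch}
Under Assumptions~\ref{A1} and~\ref{A2}, $\Theta_I=\Theta_F$ if and only if both $\E[Y\mid X]$ and $\E[X\mid Y]$ are affine.
\end{corollary}

Theorem~\ref{T:sharp} follows from a result in which the residual is an arbitrary function.

\begin{theorem}\label{T:decomp}
Let $(X,Y)$ be affiliated and let $r(X,Y)$ be integrable. Suppose that
\[
\E[r(X,Y)]=0\qquad\text{and}\qquad \E[r(X,Y)\1_U]\ge0\quad\text{for all }U\in\mathcal U.
\]
Then there is a random element $S$ of a Polish space, jointly distributed with $(X,Y)$, such that $X$ and $Y$ are independent given $S$ and $\E[r(X,Y)\mid S]=0$.
\end{theorem}

Appendix~\ref{app:B} gives the proof, whose idea is easiest to see in a finite table. If a nontrivial inequality binds, we cut the table along its staircase. If none binds, we split the table into two parts by reweighting rows or columns, until an inequality binds or a row or column disappears. Both operations preserve affiliation and the inequalities. The process ends in two-by-two tables, which can be decomposed directly.

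\section{Closed-Form Bounds and Point Identification}\label{sec:closed}

\subsection{Grouping Slopes}

For thresholds with $0<P(X>x)<1$ and $0<P(Y>y)<1$, let
\[
b(x)=\frac{\Cov(Y,\1\{X>x\})}{\Cov(X,\1\{X>x\})},\qquad
c(y)=\frac{\Cov(X,\1\{Y>y\})}{\Cov(Y,\1\{Y>y\})}.
\]
Here $b(x)$ is the slope of the line through the means of the groups $\{X\le x\}$ and $\{X>x\}$. Likewise, $1/c(y)$ is the slope for groups formed on $Y$. Put
\[
\beta_L=\sup_x b(x),\qquad \beta_U=1\big/\sup_y c(y).
\]
Because $\Cov(Z,X)=\int\Cov(Z,\1\{X>x\})\,dx$, the least squares slope is a weighted average of the $b(x)$; compare Yitzhaki (1996). The same holds for the regression of $X$ on $Y$ and the $c(y)$. The half-planes $\{X\le x\}$ and $\{Y>y\}$ are staircases. Assumption~\ref{A1} alone therefore gives
\begin{equation}\label{eq:chain}
\Theta_I\subseteq\Theta_O\subseteq[\beta_L,\beta_U]\subseteq\Theta_F.
\end{equation}

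To say when the first three sets coincide, write $m_J(t)=\E[Z\mid T=t,\ Z\in J]$ for an interval $J$ and those $t$ with $\Pr(Z\in J\mid T=t)>0$. Call $Z$ a \emph{regular measurement} of $T$ if $\E[Z\mid T]=T$, the pair $(T,Z)$ is affiliated, and one of the following holds:
\begin{itemize}
\item[(R1)] $m_J(t)-t$ is nonincreasing in $t$ for every $J$;
\item[(R2)] $T>0$, and $m_J(t)/t$ is nonincreasing in $t$ for every $J$.
\end{itemize}

\begin{lemma}\label{L:regular}
Let $T$ be integrable. Each of the following is a regular measurement of $T$.
\begin{itemize}
\item[(i)] $Z=T+V$, where $V$ is independent of $T$, has mean zero and has a log-concave density.
\item[(ii)] $Z=TV$, where $T>0$, $V>0$ is independent of $T$, $\E V=1$, and $\log V$ has a log-concave density.
\item[(iii)] $Z$ is conditionally Poisson with mean $T>0$.
\end{itemize}
\end{lemma}

\begin{assumption}\label{A3}
There are a random variable $T$ and constants $\alpha_0$ and $\beta_0>0$ such that $X$ and $(Y-\alpha_0)/\beta_0$ are regular measurements of $T$ and are independent given $T$.
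\end{assumption}

Assumption~\ref{A3} describes how $P$ was generated. The researcher still maintains only \eqref{eq:model}.

\begin{theorem}\label{T:wald}
Under Assumptions~\ref{A1} and~\ref{A3}, $\Theta_I=[\beta_L,\beta_U]$.
\end{theorem}

\subsection{Normal Errors}

If $Z$ has a positive density $f_Z$, its Stein kernel is
\[
\tau_Z(z)=\Cov(Z,\1\{Z>z\})/f_Z(z).
\]
It satisfies $\E\tau_Z(Z)=\Var Z$ and is constant when $Z$ is normal. Let $\bar\tau_Z=\sup_z\tau_Z(z)\in(0,\infty]$.

\begin{corollary}\label{C:normal}
Let $X=T+\eta$ and $Y=\alpha_0+\beta_0T+\varepsilon$ with $\beta_0>0$. Suppose that $T,\eta,\varepsilon$ are independent, $0<\Var T<\infty$, and $\eta,\varepsilon$ are centered normal with positive variances $\sigma_\eta^2,\sigma_\varepsilon^2$. Then
\begin{equation}\label{eq:stein}
\Theta_I=\left[\beta_0\Bigl(1-\frac{\sigma_\eta^2}{\bar\tau_X}\Bigr),\ \ \beta_0\Bigl(1-\frac{\sigma_\varepsilon^2}{\bar\tau_Y}\Bigr)^{-1}\right].
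\end{equation}
Hence $\beta$ is point identified if and only if $\bar\tau_X=\bar\tau_Y=\infty$. In particular:
\begin{itemize}
\item[(a)] If $T$ is not sub-Gaussian, then $\Theta_I=\{\beta_0\}$.
\item[(b)] If $T$ is bounded, or is sub-Gaussian with a log-concave density, then $\beta_0$ is an interior point of $\Theta_I$.
\end{itemize}
\end{corollary}

The Gini--Frisch interval is \eqref{eq:stein} with the mean of each Stein kernel in place of its supremum. The exact gain from mean independence is therefore to replace that mean by a supremum. For an exponential, logistic or lognormal regressor, the independence assumption can be dropped at no cost in identification. For a bounded regressor it cannot.

\begin{example}
Let $T=\pm1$ with equal probabilities, $\beta_0=1$, and $\sigma_\eta=\sigma_\varepsilon=\sigma$. Then
\[
\tau_X(x)=\sigma^2+\int_0^1e^{(1-s^2)/(2\sigma^2)}\,\frac{\cosh(xs/\sigma^2)}{\cosh(x/\sigma^2)}\,ds,
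\]
which is largest at $x=0$. For $\sigma=1/2$, uncorrelated errors give $[0.8,1.25]$ and independent errors give $\{1\}$. Mean independence gives $[0.946,1.057]$, to three decimals.
\end{example}

\section{Extensions}\label{sec:ext}

\subsection{Data without Affiliation}

Without Assumption~\ref{A2} or~\ref{A3}, the inequalities remain valid but need not be sharp.

\begin{example}
Let $T$, $\eta/2$ and $\varepsilon/2$ be independent random signs, $X=T+\eta$ and $Y=T+\varepsilon$. Each of $X$ and $Y$ reveals $T$, so $\E[X\mid Y]=\E[Y\mid X]=T$. Any solution of \eqref{eq:model} then has $\Var X^*\ge1$, $\beta^2\Var X^*\ge1$ and $\beta\Var X^*=1$. Hence $\Theta_I=\{1\}$.

The residual $Y-X$ equals $4$ at $(-3,1)$ and $(-1,3)$, equals $-4$ at $(1,-3)$ and $(3,-1)$, and is zero at the other four support points. A staircase that meets the support contains a positive point. If it contains a negative point, it contains both positive points. If it contains both negative points, it contains the whole support. Every nontrivial inequality is thus strict at $\beta=1$, and $\Theta_O$ contains a neighborhood of $1$.
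\end{example}

For arbitrary laws there is a sharp but implicit criterion. It is a support-function condition of the kind in Fankhauser and Peled (2026), with a quadratic penalty in place of their compact supports.

\begin{proposition}\label{P:dual}
Let Assumption~\ref{A1} hold and $\E X=\E Y=0$. Then $\beta\in\Theta_I$ if and only if, for all continuous $u,v:\R^2\to\R$ with compact support,
\[
\E\Bigl[\sup_{t\in\R}\bigl\{u(t,Y)(X-t)+v(t,X)(Y-\beta t)-t^2\bigr\}\Bigr]\ge-\E X^2 .
\]
\end{proposition}

\subsection{Correctly Measured Controls}

Let $W$ be an observed vector of controls, and let $P_w$ be the law of $(X,Y)$ given $W=w$. With $g$ unrestricted, consider
\begin{equation}\label{eq:controls}
\E[X\mid X^*,Y,W]=X^*,\qquad \E[Y\mid X^*,X,W]=g(W)+\beta X^*.
\end{equation}

\begin{corollary}\label{C:controls}
Let $X$ and $Y$ be square integrable, and let almost every $P_w$ satisfy Assumptions~\ref{A1} and~\ref{A2}. Then $\beta$ is compatible with \eqref{eq:controls} if and only if $\beta\in\Theta_O(P_w)$ for almost every $w$.
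\end{corollary}

\subsection{Several Mismeasured Regressors}

Now let $X\in\R^K$ and $Y\in\R$ be square integrable. Let $\Theta_I\subseteq\R^K$ be the sharp set for
\begin{equation}\label{eq:multi}
\E[X_j\mid X^*,X_{-j},Y]=X_j^*\quad(j\le K),\qquad \E[Y\mid X^*,X]=\alpha+\beta^\top X^*.
\end{equation}
Let $M=\Var(\E[X\mid Y])$, the matrix of sliced inverse regression (Li, 1991). For a convex increasing $\Psi:[0,\infty)\to[0,\infty)$ with $\Psi(0)=0$, let $L^\Psi$ consist of the variables $Z$ with $\E\Psi(c|Z|)<\infty$ for some $c>0$. Examples are $L^p$ and the sub-Gaussian variables.

\begin{theorem}\label{T:multi}\leavevmode
\begin{itemize}
\item[(a)] Every $\beta\in\Theta_I$ satisfies $\beta^\top M\beta\le\beta^\top\Cov(X,Y)$. In particular, $\Theta_I$ is bounded if $M$ is nonsingular.
\item[(b)] Let $\beta_0\in\Theta_I$ have no zero coordinate, and let $Y-\beta_0^\top X\in L^\Psi$. Then $(\beta-\beta_0)^\top X\in L^\Psi$ for every $\beta\in\Theta_I$. In particular, $\Theta_I=\{\beta_0\}$ if $a^\top X\notin L^\Psi$ for all $a\ne0$.
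\end{itemize}
\end{theorem}

For example, take multivariate $t$ latent regressors with finite variance, normal errors, and nonzero coefficients. Part (b) gives point identification for every nonsingular latent covariance matrix, including those for which the Klepper--Leamer set is unbounded.

\section{Conclusion}\label{sec:concl}

Unbiasedness of measurement carries information that second moments miss. For affiliated data that information is exactly a family of staircase inequalities. For standard error laws it reduces to two extreme grouping slopes, which coincide in many cases of interest.

Our results concern the population. Any finite set of the inequalities can be used in existing moment inequality procedures. Corollary~\ref{C:normal}(a), however, identifies the slope through the tails, and we have not studied the attainable rates of estimation. Explicit sharp sets for non-affiliated data, for several regressors and for nonlinear regression functions also remain open.

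\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aumann, R.~J., and S.~Hart (1986): ``Bi-convexity and bi-martingales,'' \emph{Israel Journal of Mathematics}, 54, 159--180.

Ben-Moshe, D. (2021): ``Identification of linear regressions with errors in all variables,'' \emph{Econometric Theory}, 37, 633--663.

Botosaru, I., I.~Loh, and C.~Muris (2026): ``An adversarial approach for models with a linear-in-measures representation: Identification, computation, and inference,'' arXiv:2609.32076.

Erickson, T. (1993): ``Restricting regression slopes in the errors-in-variables model by bounding the error correlation,'' \emph{Econometrica}, 61, 959--969.

Erickson, T., and T.~M. Whited (2002): ``Two-step GMM estimation of the errors-in-variables model using high-order moments,'' \emph{Econometric Theory}, 18, 776--799.

Evdokimov, K.~S., and A.~Zeleneev (2024): ``Nonparametric identification and estimation with non-classical errors-in-variables,'' arXiv:2403.11309.

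Fankhauser, M., and G.~Peled (2026): ``Sharp identification for regressions with interval-observed and missing covariates,'' arXiv:2611.03345.

Frisch, R. (1934): \emph{Statistical Confluence Analysis by Means of Complete Regression Systems}, Oslo.

Gini, C. (1921): ``Sull'interpolazione di una retta quando i valori della variabile indipendente sono affetti da errori accidentali,'' \emph{Metron}, 1, 63--82.

Halmos, P.~R., and H.~E. Vaughan (1950): ``The marriage problem,'' \emph{American Journal of Mathematics}, 72, 214--215.

Karlin, S. (1968): \emph{Total Positivity}, Stanford University Press.

Kechris, A.~S. (1995): \emph{Classical Descriptive Set Theory}, Springer.

Klepper, S., and E.~E. Leamer (1984): ``Consistent sets of estimates for regressions with errors in all variables,'' \emph{Econometrica}, 52, 163--184.

Li, K.-C. (1991): ``Sliced inverse regression for dimension reduction,'' \emph{Journal of the American Statistical Association}, 86, 316--327.

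Milgrom, P.~R., and R.~J. Weber (1982): ``A theory of auctions and competitive bidding,'' \emph{Econometrica}, 50, 1089--1122.

Neyman, J., and E.~L. Scott (1951): ``On certain methods of estimating the linear structural relation,'' \emph{Annals of Mathematical Statistics}, 22, 352--361.

Pakes, A. (1982): ``On the asymptotic bias of Wald-type estimators of a straight line when both variables are subject to error,'' \emph{International Economic Review}, 23, 491--497.

Reiers{\o}l, O. (1950): ``Identifiability of a linear relation between variables which are subject to error,'' \emph{Econometrica}, 18, 375--389.

Schennach, S.~M. (2014): ``Entropic latent variable integration via simulation,'' \emph{Econometrica}, 82, 345--385.

Schennach, S.~M., and Y.~Hu (2013): ``Nonparametric identification and semiparametric estimation of classical measurement error models without side information,'' \emph{Journal of the American Statistical Association}, 108, 177--186.

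Wald, A. (1940): ``The fitting of straight lines if both variables are subject to error,'' \emph{Annals of Mathematical Statistics}, 11, 284--300.

Wang, R., and W.~Miao (2024): ``Extreme-based causal effect identification and inference with endogenous exposures and a light-tailed error,'' arXiv:2408.06211.

Yitzhaki, S. (1996): ``On using linear regressions in welfare economics,'' \emph{Journal of Business and Economic Statistics}, 14, 478--486.

\endgroup

\appendix

\section{Proof of Lemma~\ref{L:outer}}

Center $X$ and $Y$, so that $\alpha=0$, and let $(X^*,\beta)$ satisfy \eqref{eq:model}. Jensen's inequality gives $\Var X^*\le\Var X$ and $\beta^2\Var X^*\le\Var Y$. Also
\[
\Cov(X,Y)=\E[X^*Y]=\beta\Var X^*.
\]
Hence $\beta>0$ and $\beta\in\Theta_F$.

At the lower endpoint $\Var X^*=\Var X$, so $X^*=X$ and $\E[Y\mid X]=\beta X$. Conversely, if $\E[Y\mid X]$ is linear, then $X^*=X$ satisfies \eqref{eq:model} with the least squares slope. The upper endpoint is treated in the same way, with $X^*=Y/\beta$.

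Let $U\in\mathcal U$, $\varepsilon=Y-\beta X^*$ and $\eta=X-X^*$. The indicator $\1_U(x,y)$ is nondecreasing in $y$ and nonincreasing in $x$. Therefore, pointwise,
\[
\varepsilon\1_U(X,Y)\ge\varepsilon\1_U(X,\beta X^*),\qquad
\eta\1_U(X,Y)\le\eta\1_U(X^*,Y).
\]
Both right-hand sides have mean zero by \eqref{eq:model}. Since $Y-\beta X=\varepsilon-\beta\eta$, it follows that $\beta\in\Theta_O$. \qed

\section{Proofs of Theorems~\ref{T:sharp} and~\ref{T:decomp}}\label{app:B}

\subsection{Roadmap and conventions}

Lemma~\ref{L:two} treats two-by-two tables, and Lemma~\ref{L:finite} reduces every finite table to that case. The main proof discretizes $P$ and takes a limit. The induction distinguishes binding from slack inequalities, as in the proof of the marriage theorem by Halmos and Vaughan (1950). Splitting one coordinate at a time is the operation behind the bi-martingales of Aumann and Hart (1986).

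Fix a real matrix $r=(r_{ij})$, where the row index $i$ refers to $x$ and the column index $j$ to $y$. A set $U$ of cells is a \emph{grid staircase} if $(i,j)\in U$, $i'\le i$ and $j'\ge j$ imply $(i',j')\in U$. Unions and intersections of grid staircases are grid staircases. For a nonnegative matrix $p$ of the same size, put
\[
\Lambda_p(U)=\sum_{(i,j)\in U}p_{ij}r_{ij}.
\]
We call a nonnegative matrix $p$
\begin{itemize}
\item \emph{balanced} if $\sum_{i,j}p_{ij}r_{ij}=0$;
\item \emph{decomposable} if it is a finite sum of balanced nonnegative matrices of rank at most one;
\item \emph{admissible} if it is balanced, $\Lambda_p(U)\ge0$ for every grid staircase $U$, and
\begin{equation}\label{eq:tp2}
p_{ij}\,p_{i'j'}\ge p_{ij'}\,p_{i'j}\qquad(i<i',\ j<j').
\end{equation}
\end{itemize}
Decomposable matrices form a convex cone.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{L:two}
An admissible matrix with at most two nonzero rows and at most two nonzero columns is decomposable.
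\end{lemma}

\begin{proof}
With fewer than two nonzero rows or columns, $p$ itself has rank at most one. Otherwise let the rows be $i<i'$ and the columns $j<j'$. Name the cells
\[
A=(i,j'),\qquad B=(i',j),\qquad L=(i,j),\qquad H=(i',j'),
\]
and write $\lambda_z=p_zr_z$ for a cell $z$. Each of $\{A\}$, $\{A,L\}$, $\{A,H\}$ and $\{A,L,H\}$ is the trace of a grid staircase on these four cells. The four resulting inequalities, together with balance, give
\begin{equation}\label{eq:cap}
\lambda_A\ge(\lambda_L)_-+(\lambda_H)_-,\qquad
-\lambda_B\ge(\lambda_L)_++(\lambda_H)_+ .
\end{equation}

For $z\in\{L,H\}$, define a matrix $q^z$ that has mass $p_z$ at $z$. If $\lambda_z<0$, it also has mass $p_A|\lambda_z|/\lambda_A$ at $A$. If $\lambda_z>0$, it also has mass $p_B\lambda_z/|\lambda_B|$ at $B$. All other entries are zero. Then $q^z$ is balanced. It lies in a single row or column, so its rank is at most one.

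By \eqref{eq:cap}, $q^L+q^H\le p$ entrywise. Hence $p^s=p-s(q^L+q^H)$ is nonnegative and balanced for $s\in[0,1]$. Its determinant $p^s_Lp^s_H-p^s_Ap^s_B$ is nonnegative at $s=0$ by \eqref{eq:tp2}. It is nonpositive at $s=1$, where $p^s_L=p^s_H=0$. So it vanishes at some $s$, and $p=p^s+sq^L+sq^H$ is the required decomposition.
\end{proof}

\begin{lemma}\label{L:finite}
Every admissible matrix is decomposable.
\end{lemma}

\begin{proof}
We use induction on the number of positive entries. Let $p$ be admissible, and assume the claim for smaller supports. Call a grid staircase \emph{proper} if it contains some but not all cells of the support of $p$.

\emph{Case 1: $\Lambda_p(U)=0$ for a proper $U$.} Let $p'$ and $p''$ be the restrictions of $p$ to $U$ and to its complement. Both are balanced and have smaller support. For every grid staircase $V$,
\[
\Lambda_{p'}(V)=\Lambda_p(V\cap U)\ge0,\qquad
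\Lambda_{p''}(V)=\Lambda_p(V\cup U)-\Lambda_p(U)\ge0 .
\]
To check \eqref{eq:tp2}, fix $i<i'$ and $j<j'$. If its right side is positive for $p'$, then $(i',j)\in U$, so all four cells lie in $U$. If it is positive for $p''$, then $(i,j')\notin U$, so none of the four cells lies in $U$. In both situations the inequality is inherited from $p$. Thus $p'$ and $p''$ are admissible, hence decomposable, and so is $p=p'+p''$.

\emph{Case 2: $\Lambda_p(U)>0$ for every proper $U$.} By Lemma~\ref{L:two} we may assume that there are at least three nonzero rows or three nonzero columns. We treat rows; the argument for columns is identical. Choose a nonzero vector $(f_i)$, indexed by the nonzero rows, that solves the two equations
\[
\sum_{i,j}f_ip_{ij}=0,\qquad \sum_{i,j}f_ip_{ij}r_{ij}=0 .
\]
By the first equation, $f$ takes both signs. By the second, $p^s_{ij}=(1+sf_i)p_{ij}$ satisfies $\sum p^s_{ij}r_{ij}=0$ for all $s$. Consequently $\Lambda_{p^s}(U)=0$ for every $U$ that is not proper.

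Consider the set of $s$ such that $1+sf_i\ge0$ for all nonzero rows and $\Lambda_{p^s}(U)\ge0$ for all proper $U$. These finitely many affine inequalities are strict at $s=0$. Since $f$ takes both signs, the set is a compact interval $[s_1,s_2]$ with $s_1<0<s_2$. Multiplying rows by nonnegative numbers preserves \eqref{eq:tp2}, so $p^{s_1}$ and $p^{s_2}$ are admissible.

At each endpoint one of the inequalities binds. If a row vanishes, the induction hypothesis applies. If not, the support is unchanged and a proper staircase binds, so Case 1 applies. Both $p^{s_1}$ and $p^{s_2}$ are therefore decomposable, and $p$ is a convex combination of them.
\end{proof}

\subsection{Main Proof of Theorem~\ref{T:decomp}}

\emph{Discretization.} Partition $\R$ into $(-\infty,-n]$, consecutive right-closed intervals of length $2^{-n}$ covering $(-n,n]$, and $(n,\infty)$. Call these intervals $I_1<I_2<\cdots$. Let $\xi_n$ send each interval to its right endpoint, and the last one to $n+1$. Then $\xi_n(x)\to x$ and $|\xi_n(x)|\le|x|+1$.

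Put $p_{ij}=P(I_i\times I_j)$. Let $r_{ij}$ be the conditional mean of $r(X,Y)$ on this cell, with $r_{ij}=0$ if $p_{ij}=0$. The union of the cells of a grid staircase belongs to $\mathcal U$, so $p$ is admissible. By Lemma~\ref{L:finite}, $p=\sum_kq^k$ for finitely many balanced nonnegative matrices of rank one.

Given $(X,Y)$ in cell $(i,j)$, draw an index $\kappa$ equal to $k$ with probability $q^k_{ij}/p_{ij}$. Then
\[
\E[r(X,Y)\1\{\kappa=k\}]=\sum_{i,j}q^k_{ij}r_{ij}=0.
\]
Given $\kappa=k$, the law of $(\xi_n(X),\xi_n(Y))$ is proportional to $q^k$, so it is a product law. Let $S_n=(\mu_n,\nu_n)\in\Delta(\R)^2$ be its pair of marginals, viewed as a function of $\kappa$. Write $\mu(f)=\int f\,d\mu$. For bounded continuous $f,g$ on $\R$ and $h$ on $\Delta(\R)^2$, we have
\begin{align}
\E[f(\xi_n(X))\,g(\xi_n(Y))\,h(S_n)]&=\E[\mu_n(f)\,\nu_n(g)\,h(S_n)],\label{eq:ci}\\
\E[r(X,Y)\,h(S_n)]&=0.\label{eq:cm}
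\end{align}

\emph{Tightness.} The mean measures of $\mu_n$ are the laws of $\xi_n(X)$, which form a tight family. Given $\delta>0$, choose compact sets $C_l$ with $\sup_n\E\mu_n(C_l^c)\le\delta4^{-l}$ for $l\ge1$. By Markov's inequality, with probability at least $1-\delta$ we have $\mu_n(C_l^c)\le2^{-l}$ for all $l$. By Prokhorov's theorem, the measures with this property form a relatively compact set. The same argument applies to $\nu_n$. Along a subsequence, therefore, $(X,Y,S_n)$ converges in law to some $(X,Y,S)$, where $S=(\mu,\nu)$ and $(X,Y)$ still has law $P$.

\emph{Passage to the limit.} We carry the conditional restrictions through continuous test functions, as in Fankhauser and Peled (2026, Lemma~6). Using the conditional laws themselves as the latent variable is a standard device; see also Botosaru, Loh and Muris (2026). Here it makes conditional independence survive the limit.

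By dominated convergence, removing $\xi_n$ changes the left side of \eqref{eq:ci} by $o(1)$. Both integrands are then bounded and continuous, so
\[
\E[f(X)g(Y)h(S)]=\E[\mu(f)\nu(g)h(S)].
\]
Hence the conditional law of $(X,Y)$ given $S$ is $\mu\otimes\nu$.

Finally, choose a bounded continuous $\tilde r$ with $\int|r-\tilde r|\,dP\le\delta$. By \eqref{eq:cm}, $|\E[\tilde r(X,Y)h(S_n)]|\le\delta\|h\|_\infty$. This bound passes to the limit, so $|\E[r(X,Y)h(S)]|\le2\delta\|h\|_\infty$. Since $\delta$ and $h$ are arbitrary, $\E[r(X,Y)\mid S]=0$. \qed

\subsection{Proof of Theorem~\ref{T:sharp}}

Center $X$ and $Y$, and let $\beta\in\Theta_O$. Apply Theorem~\ref{T:decomp} with $r(x,y)=y-\beta x$, and put $X^*=\E[X\mid S]$. Then $\E[Y\mid S]=\beta X^*$. Conditional independence gives
\[
\E[X\mid S,Y]=X^*,\qquad \E[Y\mid S,X]=\beta X^*.
\]
As $X^*$ is a function of $S$, iterated expectations yield \eqref{eq:model}. Together with Lemma~\ref{L:outer}, this proves $\Theta_I=\Theta_O$. The set $\Theta_O$ is convex and relatively closed in $(0,\infty)$. It lies in the compact interval $\Theta_F\subset(0,\infty)$, so it is compact. \qed

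\section{Proofs of Section~\ref{sec:closed}}

\subsection{Proof of Lemma~\ref{L:regular}}

Unbiasedness is clear in each case. We use the fact that, among intervals $J$ of positive probability, $\E[V\mid V\in J]$ does not increase when both endpoints of $J$ move left. Indeed, adding points below an interval cannot raise the conditional mean, and neither can removing its upper part.

(i) Let $f$ be the density of $V$. Log-concavity gives $f(z-t)f(z'-t')\ge f(z'-t)f(z-t')$ for $t<t'$ and $z<z'$. Integrating shows that $(T,Z)$ is affiliated. Moreover, $m_J(t)-t=\E[V\mid V\in J-t]$ is nonincreasing.

(ii) The pair $(\log T,\log Z)$ is affiliated by the same argument, and hence so is $(T,Z)$. We may take $J\subseteq(0,\infty)$. Then $m_J(t)/t=\E[V\mid V\in J/t]$ is nonincreasing.

(iii) Let $\pi_k(t)=e^{-t}t^k/k!$. The ratio $\pi_l/\pi_k$ increases in $t$ for $l>k$, which gives affiliation. If the nonnegative integers in $J$ run from $k_1$ to $k_2\le\infty$, then
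\[
\frac{m_J(t)}t=1+\frac{\pi_{k_1-1}(t)}{\sum_{k=k_1}^{k_2}\pi_k(t)}-\frac{\pi_{k_2}(t)}{\sum_{k=k_1}^{k_2}\pi_k(t)},
\]
with $\pi_{-1}=\pi_\infty=0$. The first fraction is nonincreasing and the second is nondecreasing. \qed

\subsection{Proof of Theorem~\ref{T:wald}}

After an affine change of $Y$, we may assume $\alpha_0=0$ and $\beta_0=1$. Then $X$, $Y$ and $T$ have a common mean $\mu$. The choice $X^*=T$ shows that $1\in\Theta_I$, so $\beta_L\le1\le\beta_U$ by \eqref{eq:chain}. Fix $\beta\in[1,\beta_U]$. We apply Theorem~\ref{T:decomp} to the affiliated pair $(T,Y)$, with
\[
r(t,y)=y-\mu-\beta(t-\mu).
\]
Clearly $\E r(T,Y)=0$.

\emph{Step 1: horizontal half-planes.} Since $\E[X\mid T,Y]=T$ and $\beta\le\beta_U$,
\begin{equation}\label{eq:half}
\E[r(T,Y)\1\{Y>y\}]=\Cov(Y-\beta X,\1\{Y>y\})\ge0\quad\text{for all }y.
\end{equation}

\emph{Step 2: a single band.} For an interval $J$, let $g_J(t)=\E[r(T,Y)\1\{Y\in J\}\mid T=t]$. Wherever it is nonzero, $g_J(t)$ has the sign of
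\[
m_J(t)-\beta t+(\beta-1)\mu .
\]
Under (R1) this expression is nonincreasing, because $\beta\ge1$. Under (R2) it is nonincreasing after division by $t>0$, because $(\beta-1)\mu\ge0$. In either case, $g_J(t)<0$ implies $g_J(t')\le0$ for all $t'>t$.

Put $G_J(x)=\E[g_J(T)\1\{T\le x\}]$ for $x\in[-\infty,\infty]$. Then
\begin{equation}\label{eq:qc}
G_J(x)\ge\min\{G_J(x'),G_J(x'')\}\qquad\text{whenever }x'\le x\le x''.
\end{equation}
Indeed, if $G_J(x)<G_J(x')$, then $g_J$ is negative somewhere in $(x',x]$. It is then nonpositive on $(x,x'']$, so $G_J(x'')\le G_J(x)$.

\emph{Step 3: all staircases.} For $U$ as in \eqref{eq:stair}, with bands $J_k=(y_{k-1},y_k]$,
\[
\E[r(T,Y)\1\{(T,Y)\in U\}]=\sum_{k=1}^mG_{J_k}(x_k).
\]
Merge adjacent bands with equal $x_k$, and set $x_0=-\infty$ and $x_{m+1}=\infty$. If some $x_k$ is finite, \eqref{eq:qc} lets us replace it by $x_{k-1}$ or $x_{k+1}$ without increasing the sum. The result is a staircase with one fewer distinct finite $x_k$. Repeating the merging and replacement, we reach $\emptyset$, $\R^2$ or a half-plane $\R\times(y,\infty)$. The final sum is nonnegative by \eqref{eq:half}, and therefore so is the original one.

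\emph{Step 4: restoring $X$.} Theorem~\ref{T:decomp} gives $S$ such that $T$ and $Y$ are independent given $S$ and $\E[r(T,Y)\mid S]=0$. Given $(T,Y,S)$, draw $X$ from its original conditional law given $T$. Then $(X,Y)$ has law $P$, the variables $X$ and $Y$ are independent given $S$, and $\E[X\mid S]=\E[T\mid S]$. As in the proof of Theorem~\ref{T:sharp}, $X^*=\E[X\mid S]$ satisfies \eqref{eq:model} with slope $\beta$.

This shows $[1,\beta_U]\subseteq\Theta_I$. Exchanging $X$ and $Y$ preserves Assumption~\ref{A3}. It replaces each compatible slope by its reciprocal, with latent variable $\alpha+\beta X^*$, and it replaces $\beta_U$ by $1/\beta_L$. Hence $[\beta_L,1]\subseteq\Theta_I$ as well. The opposite inclusion is \eqref{eq:chain}. \qed

\subsection{Proof of Corollary~\ref{C:normal}}

Center all variables. Conditioning on $T$ gives $\E[\eta\1\{X>x\}]=\sigma_\eta^2f_X(x)$. Therefore
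\[
\E[Y\1\{X>x\}]=\beta_0\E[T\1\{X>x\}]=\beta_0\bigl(\tau_X(x)-\sigma_\eta^2\bigr)f_X(x).
\]
Thus $b(x)=\beta_0(1-\sigma_\eta^2/\tau_X(x))$, and likewise $c(y)=\beta_0^{-1}(1-\sigma_\varepsilon^2/\tau_Y(y))$. Lemma~\ref{L:regular}(i) and Theorem~\ref{T:wald} give \eqref{eq:stein}.

For (a) and (b) we study the continuous function $\tau_X$ on $[0,\infty)$. The same arguments apply to $-X$, for which $\tau_{-X}(x)=\tau_X(-x)$, and to $\pm Y$.

(a) Suppose that $\bar\tau_X=C<\infty$, and let $A(x)=\E[X\1\{X>x\}]$. For $x\ge0$ we have $A'(x)=-xf_X(x)\le-xA(x)/C$. Hence
\[
xP(X>x)\le A(x)\le A(0)e^{-x^2/(2C)}.
\]
The left tail is bounded in the same way. So $X$ is sub-Gaussian, and so is $T=X-\eta$. If $T$ is not sub-Gaussian, it follows that $\bar\tau_X=\infty$, and similarly $\bar\tau_Y=\infty$.

(b) Let $\phi$ and $\Phi$ be the standard normal density and distribution function. First suppose $|T|\le B$. The ratio $(1-\Phi)/\phi$ is bounded on $[-B/\sigma_\eta,\infty)$, say by $R$. For $x\ge0$,
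\[
\E[T\1\{X>x\}]\le B\,P(X>x)\le BR\sigma_\eta f_X(x),
\]
so $\tau_X(x)\le\sigma_\eta^2+BR\sigma_\eta$.

Next suppose that $T$ is log-concave and sub-Gaussian. Then so is $X$, and its hazard rate $h(x)=f_X(x)/P(X>x)$ is nondecreasing. For some $\delta>0$ and all large $x$,
\[
xh(x)\ge\int_0^xh(s)\,ds=\log\frac{P(X>0)}{P(X>x)}\ge\delta x^2 .
\]
Monotonicity of $h$ also gives $\E[X\mid X>x]\le x+1/h(x)$. Hence $\tau_X(x)=\E[X\mid X>x]/h(x)$ is bounded. In both cases $\bar\tau_X$ and $\bar\tau_Y$ are finite, and \eqref{eq:stein} proves (b). \qed

\section{Proofs of Section~\ref{sec:ext}}

\subsection{Proof of Proposition~\ref{P:dual}}

For necessity, take $t=X^*$ and use $\E(X^*)^2\le\E X^2$.

For sufficiency, fix a countable family of continuous compactly supported functions on $\R^2$ that is uniformly dense in that class. Let $M_1,M_2,\dots$ list the functions $u(t,y)(x-t)$ and $u(t,x)(y-\beta t)$ for $u$ in the family. Let $C_N\subseteq\R^{N+1}$ consist of the vectors
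\[
(m,s),\qquad m=\bigl(\E M_k(T,X,Y)\bigr)_{k\le N},\quad s\ge\E T^2-\E X^2,
\]
where $T$ is any square integrable variable jointly distributed with $(X,Y)$. Mixing joint laws shows that $C_N$ is convex.

Suppose that $0$ is not in the closure of $C_N$. Then $\lambda^\top m-\gamma s\le-\delta$ on $C_N$, for some $\lambda$, $\gamma$ and $\delta>0$. Since $s$ is unbounded above, $\gamma\ge0$. Since $s\ge-\E X^2$, we may increase $\gamma$ slightly at the cost of halving $\delta$, and then rescale to $\gamma=1$. Thus, for every $T$,
\[
\E\Bigl[\sum_{k\le N}\lambda_kM_k(T,X,Y)-T^2\Bigr]\le-\E X^2-\delta .
\]
Let $T$ maximize the integrand over the first $l$ rationals, and let $l\to\infty$. Monotone convergence then contradicts the hypothesis.

Hence there are $T_N$ with $\E T_N^2\le\E X^2+1$ and $|\E M_k(T_N,X,Y)|\le1/N$ for $k\le N$. A subsequence of $(T_N,X,Y)$ converges in law to some $(X^*,X,Y)$ with $X^*$ square integrable. Each $M_k$ is continuous and bounded by a multiple of $1+|x|+|y|$, and the law of $(X,Y)$ is fixed. Uniform integrability gives $\E M_k(X^*,X,Y)=0$ for all $k$. By density, these equations imply \eqref{eq:model}. \qed

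\subsection{Proof of Corollary~\ref{C:controls}}

For fixed $\beta$, model \eqref{eq:model} with $\alpha=\E[Y-\beta X]$ is equivalent to countably many moment equations, as in the preceding proof. So \eqref{eq:controls} holds if and only if almost every conditional law of $(X^*,X,Y)$ given $W=w$ satisfies \eqref{eq:model}. Necessity now follows from Lemma~\ref{L:outer}.

Conversely, the square integrable laws that satisfy \eqref{eq:model} form a Borel subset of $\Delta(\R^3)$, and the map to the $(X,Y)$-marginal is continuous. By the Jankov--von Neumann theorem (Kechris, 1995, Theorem~18.1), a Borel map between standard Borel spaces has a universally measurable right inverse on its image. By Theorem~\ref{T:sharp}, almost every $P_w$ lies in this image. Applying the inverse to $P_w$ and integrating over $w$ gives a law that satisfies \eqref{eq:controls}, with $g(w)=\E[Y-\beta X\mid W=w]$. The variable $X^*$ is square integrable because $\E[(X^*)^2\mid W]\le\E[X^2\mid W]$. \qed

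\subsection{Proof of Theorem~\ref{T:multi}}

Center all variables, and let $(X^*,\beta)$ satisfy \eqref{eq:multi}.

(a) We have $\E[X\mid Y]=\E[X^*\mid Y]$, so $\Var X^*-M$ is positive semidefinite. Also $\Cov(X,Y)=(\Var X^*)\beta$. Hence
\[
\beta^\top M\beta\le\beta^\top(\Var X^*)\beta=\beta^\top\Cov(X,Y).
\]

(b) The class $L^\Psi$ is a vector space, and by Jensen's inequality it is closed under conditional expectation. Put $R=Y-\beta_0^\top X\in L^\Psi$, $\varepsilon=Y-\beta^\top X^*$ and $\eta_j=X_j-X_j^*$. By \eqref{eq:multi},
\[
\varepsilon=R-\E[R\mid X^*,X],\qquad
\beta_{0j}\eta_j=\E[R\mid X^*,X_{-j},Y]-R .
\]
As $\beta_{0j}\ne0$, the errors $\varepsilon$ and $\eta_j$ all lie in $L^\Psi$. Therefore so does
\[
(\beta-\beta_0)^\top X=R-\varepsilon+\beta^\top\eta,
\]
which proves the claim. \qed

\end{document}
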